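\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand \SI{S_\infty}
\newcommand \NN{\mathbb{N}}
\newcommand \ZZ{\mathbb{Z}}
\newcommand \QQ{\mathbb{Q}}

\begin{document}

\title[Two conjugacy classes without automatic continuity]{A Polish group with two conjugacy classes and without automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{comeager conjugacy class, ample generics, automatic continuity, small index property, division rings}
\subjclass[2020]{03E15, 54H11, 20E45, 16K40}

\begin{abstract}
We construct an uncountable Polish group in which all non-identity elements are conjugate, and which has a non-open subgroup of countable index. Thus, unlike ample generics, a comeager conjugacy class does not imply automatic continuity, even if it omits only one point. We also show that a Polish group with a comeager conjugacy class may carry $2^{2^{\aleph_0}}$ Polish group topologies, and that it may be connected, have the small index property, and still admit a discontinuous automorphism.
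\end{abstract}

\maketitle

\section{Introduction}

A Polish group $G$ has the \emph{automatic continuity property} if all homomorphisms from $G$ to separable topological groups are continuous. In such a group every subgroup of countable index is open, and there is no other Polish group topology. The main general source of this phenomenon is the existence of \emph{ample generics}, that is, of a comeager orbit for the diagonal conjugation action of $G$ on each finite power $G^n$. Extending work of W. Hodges, I. Hodkinson, D. Lascar and S. Shelah \cite{HHLS}, A. Kechris and C. Rosendal \cite{KR} proved that ample generics imply automatic continuity, as well as the \emph{small index property} (subgroups of index less than $2^{\aleph_0}$ are open). The first examples were \emph{non-archimedean}, i.e. they had a neighborhood basis at the identity consisting of open subgroups. Examples outside this class were found by M. Malicki \cite{Ma}, and by A. Ka\"ichouh and F. Le Ma\^itre \cite{KLM}.

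Some important groups, such as $\mathrm{Aut}(\QQ,<)$ and $\mathrm{Homeo}_+(\mathbb{R})$, have a comeager conjugacy class but not ample generics. C. Rosendal and S. Solecki \cite{RS} showed that these two groups have the automatic continuity property nonetheless, and the comeager class is a key ingredient of their proofs. This leads to a basic question, which as far as we know goes back to \cite{RS}: does every Polish group with a comeager conjugacy class have the automatic continuity property? The usual sources of discontinuous homomorphisms give no counterexample, because a non-trivial group with a comeager class cannot be abelian and, by a theorem of P. Wesolek \cite{We}, cannot be locally compact.

We answer this question in the negative, and show that no assumption on the size of a single conjugacy class can replace ample generics. Namely, there is a Polish group with exactly two conjugacy classes that acts discontinuously on a countable set (Theorem \ref{thMain}). Countably infinite groups with two conjugacy classes were constructed in 1949 by G. Higman, B. H. Neumann and H. Neumann \cite{HNN}, but we know of no earlier uncountable Polish example. The same construction shows that a comeager conjugacy class does not imply uniqueness of the Polish group topology (Theorem \ref{thTop}), even for connected groups with the small index property (Theorem \ref{thConn}). In particular, the small index property does not imply automatic continuity for Polish groups; this was asked in \cite[Question 4.7]{El}.

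Our group has an open subgroup $V$ which is an inverse limit of countable solvable groups. These are iterated semidirect products, reminiscent of N. Romanovskii's divisible rigid groups \cite{Ro}. Using a lemma of R. Strebel \cite{St} and P. M. Cohn's method of specializations \cite{Co}, we embed $V$ in the multiplicative group of a Polish division ring $D$. Linear algebra over $D$ then yields a discontinuous cocycle $V \to D$. The idea of obtaining actions on countable sets from subrings of countable index in a field is due to S. Thomas \cite{Th} and R. Kallman \cite{Ka}, who applied it to linear groups; see also the recent solution of Ulam's problem on Lie groups by N. Monod and A. Thom \cite{MT}.

\section{Results}

All modules and vector spaces are left ones, and $\QQ\Gamma$ is the rational group algebra of a group $\Gamma$. If $N$ is a $\Gamma$-module, then $N \rtimes \Gamma$ is the set of pairs $(n,\gamma)$ with the multiplication
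\[ (n,\gamma)(n',\gamma')=(n+\gamma n',\gamma\gamma'), \]
and we identify $\gamma$ with $(0,\gamma)$. We will use two classical facts.

\begin{enumerate}[(A)]
\item Every countable torsion-free group embeds in a countable torsion-free group with exactly two conjugacy classes (see \cite{HNN}).
\item If a group $Q$ has a finite normal series with torsion-free abelian factors, then $A=\QQ Q$ is a left and right Ore domain (see \cite[Proposition 2.5]{COT}).
\end{enumerate}

Recall (see \cite[\S 10]{Lam}) that an Ore domain $A$ has a division ring of fractions $F$, and that for every finite $Z \subseteq F$ there is a non-zero $a \in A$ with $aZ \subseteq A$. Moreover, if $N$ is an $A$-module, then the kernel of the natural map $N \to F \otimes_A N$ consists of the elements annihilated by some non-zero $a \in A$.

\begin{theorem}
\label{thMain}
There exists an uncountable non-archimedean Polish group $G$ such that
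\begin{enumerate}[i)]
\item any two non-identity elements of $G$ are conjugate,
\item $G$ has a non-open subgroup of countable index.
\end{enumerate}
In particular, $G$ has a comeager conjugacy class, and there is a discontinuous homomorphism $G \to \SI$. Moreover, $G$ can be chosen to contain any given countable torsion-free group as a discrete subgroup.
\end{theorem}

Both $G$ and the division ring $D$ will be obtained from a variant of the inverse limit in which the bonding maps are only partially defined. Suppose that for each $j \in \NN$ we are given a countable group $X_j$, a subgroup $Y_j \leq X_{j+1}$, and a homomorphism $\theta_j: Y_j \to X_j$. A \emph{$k$-thread} is a sequence $(x_j)_{j \geq k}$ such that
\[ x_j \in X_j, \quad x_{j+1} \in Y_j, \quad \theta_j(x_{j+1})=x_j \]
for all $j \geq k$. Its \emph{germ} is the element of $\prod_j X_j/\bigoplus_j X_j$ that it determines. Let $L_k$ be the group of germs of $k$-threads. Then $L_k \leq L_{k+1}$, and we call $L=\bigcup_k L_k$ the \emph{limit} of $(X_j,Y_j,\theta_j)_j$.

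Every term of a thread determines the preceding terms, so each $x \in L_k$ is the germ of a unique $k$-thread. We denote it by $(x_j)_{j \geq k}$, and put
\[ U_k=\{x \in L_k: x_k=1\}. \]

\begin{lemma}
\label{leLimit}
The subgroups $U_k$ form a decreasing sequence, have countable index in $L$, and are a neighborhood basis at the identity for a Polish group topology on $L$.
\end{lemma}

\begin{proof}
A $k$-thread with $x_k=1$ extends to a $0$-thread by putting $x_j=1$ for $j<k$. Hence
\[ U_k=\{x \in L_0: x_0=\ldots=x_k=1\}, \]
so the $U_k$ decrease and have trivial intersection. The group $U_j$ is the kernel of the homomorphism $L_j \to X_j$, $x \mapsto x_j$. Thus $U_j$ is normal and of countable index in $L_j$. It follows that for $j \geq k$ countably many cosets of $U_k$ cover $L_j$, and so $U_k$ has countable index in $L$. It also follows that every element of $L$ normalizes all but finitely many $U_j$. Therefore the $U_j$ are a basis at the identity for a Hausdorff group topology.

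In this topology, the open subgroup $U_0$ is isomorphic to the group of $0$-threads with $x_0=1$, which is closed in the product of the countable discrete groups $X_j$. So $U_0$ is Polish, and hence so is $L$, a disjoint union of countably many open cosets of $U_0$.
\end{proof}

\begin{lemma}
\label{leModule}
Let $\Gamma$ be a countable torsion-free group. There exist a countable $\QQ\Gamma$-module $N$ and $e \in N$ such that
\begin{enumerate}[a)]
\item $(1-\gamma)N=N$ for every $\gamma \in \Gamma \setminus \{1\}$,
\item $ae \neq 0$ for every non-zero $a \in \QQ\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the module $\QQ^\Gamma$, where $(\gamma f)(x)=f(\gamma^{-1}x)$, and let $e$ be the characteristic function of $\{1\}$. Then $(ae)(x)$ is the coefficient of $x$ in $a$, which gives Point b). If $\gamma \neq 1$ and $h \in \QQ^\Gamma$, then the equation
\[ f(x)-f(\gamma^{-1}x)=h(x) \]
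can be solved for $f$ by recursion, in both directions, along each coset $\langle \gamma \rangle x$, because $\gamma$ has infinite order. Thus $1-\gamma$ is surjective on $\QQ^\Gamma$. Choose a set-theoretic right inverse of $1-\gamma$ for every $\gamma \neq 1$, and let $N$ be the smallest submodule that contains $e$ and is closed under these countably many maps.
\end{proof}

Now we define $G$. By (A), there is a countable torsion-free group $\Gamma_0$ with two conjugacy classes that contains a given countable torsion-free group. Suppose that $\Gamma_j$ has been constructed. Let $N_j$ and $e_j \in N_j$ be given by Lemma \ref{leModule} applied to $\Gamma_j$. The group $N_j \rtimes \Gamma_j$ is countable and torsion-free, so there is a countable torsion-free group $\Gamma_{j+1}$ with two conjugacy classes such that
\[ \Gamma_j \leq N_j \rtimes \Gamma_j \leq \Gamma_{j+1}. \]
Let $\pi_j: N_j \rtimes \Gamma_j \to \Gamma_j$ be the projection, and let $G$ be the limit of
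\[ (\Gamma_j, \ N_j \rtimes \Gamma_j, \ \pi_j)_j. \]
We write $G_k$ and $V_k$ for the corresponding groups $L_k$ and $U_k$, and we put $V=V_0$. By Lemma \ref{leLimit}, $G$ is a non-archimedean Polish group.

For $\gamma \in \Gamma_k$, the constant sequence $(\gamma)_{j \geq k}$ is a $k$-thread, so we can regard each $\Gamma_k$ as a subgroup of $G$. It is discrete, since $\Gamma_k \cap V_k=\{1\}$. For $g \in V$, define $n_j(g) \in N_j$ by
\[ g_{j+1}=(n_j(g),g_j). \]
Then $g \mapsto (n_j(g))_j$ is a bijection between $V$ and $\prod_j N_j$, and $g \in V_k$ if and only if $n_j(g)=0$ for all $j<k$. In particular, $V$ and $G$ are uncountable, and have no isolated points.

\begin{lemma}
\label{leConj}
Any two non-identity elements of $G$ are conjugate. Moreover, the conjugacy class in $V$ of every $g \in V \setminus \{1\}$ is open.
\end{lemma}

\begin{proof}
We first show that if $g \in G_k$ and $\gamma=g_k \neq 1$, then $hgh^{-1}=\gamma$ for some $h \in V_k$. We construct a $k$-thread $(h_j)_{j \geq k}$ such that $h_jg_jh_j^{-1}=\gamma$, starting with $h_k=1$. Suppose that $h_j \in \Gamma_j$ has been found, and write $g_{j+1}=(n,g_j)$. For every $m \in N_j$ we have
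\[ (m,h_j)(n,g_j)(m,h_j)^{-1}=((1-\gamma)m+h_jn, \ \gamma). \]
As $\gamma \in \Gamma_j \setminus \{1\}$, Point a) of Lemma \ref{leModule} provides $m$ with $(1-\gamma)m=-h_jn$. Then $h_{j+1}=(m,h_j)$ is as required.

Now let $g,g' \in G \setminus \{1\}$. If $k$ is large enough, then $g,g' \in G_k \setminus V_k$. So $g$ and $g'$ are conjugate to non-identity elements of $\Gamma_k$, and these are conjugate in $\Gamma_k$. Finally, if $g \in V \setminus V_k$, then every element of the open set $V_kg$ is conjugate to $g_k$ by an element of $V_k \leq V$. Hence the conjugacy class of $g$ in $V$ has non-empty interior, and so it is open.
\end{proof}

Next, we embed $V$ in a division ring. Define $Q_j \leq \Gamma_j$ by
\[ Q_0=\{1\}, \quad Q_{j+1}=N_j \rtimes Q_j, \]
so that $g_j \in Q_j$ for every $g \in V$. The kernels of the projections $Q_j \to Q_i$, $i \leq j$, form a normal series of $Q_j$ whose factors are the torsion-free abelian groups $N_i$, $i<j$. By (B), $A_j=\QQ Q_j$ is an Ore domain. Let $D_j$ be its division ring of fractions, which is countable, and let $p_j:A_{j+1} \to A_j$ be the ring homomorphism induced by $\pi_j$.

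The next lemma is essentially Strebel's \cite{St}, and the one after it is an instance of Cohn's criterion for the existence of a specialization (see \cite[Chapter 4]{Co}). Both have short proofs, which we include.

\begin{lemma}
\label{leStrebel}
Let $M$ be an $r \times r$ matrix over $A_{j+1}$. If $p_j(M)$ is invertible over $D_j$, then $M$ is invertible over $D_{j+1}$.
\end{lemma}

\begin{proof}
After clearing denominators, it suffices to show that the map $x \mapsto xM$ is injective on the module of rows $A_{j+1}^r$. Let $B \subseteq A_{j+1}$ be the group algebra of the subgroup $N_j \leq Q_{j+1}$. It is a commutative domain, because $N_j$ is torsion-free abelian. The map $x \mapsto xM$ is $B$-linear, and $A_{j+1}^r$ is a free $B$-module, with a basis consisting of the rows that have one entry in $Q_j$ and all other entries equal to $0$. The same rows form a $\QQ$-basis of $A_j^r$. In these bases, $p_j$ acts by applying the augmentation homomorphism $\epsilon: B \to \QQ$ to every coordinate.

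Let $b_1, \ldots, b_s$ be distinct basis vectors. As $p_j(M)$ is invertible over $D_j$, the vectors $p_j(b_iM)=p_j(b_i)p_j(M)$ are linearly independent over $\QQ$. So the matrix of $B$-coordinates of $b_1M, \ldots, b_sM$ has an $s \times s$ minor $d \in B$ with $\epsilon(d) \neq 0$. In particular $d \neq 0$, and since $B$ is a commutative domain, $b_1M, \ldots, b_sM$ are linearly independent over $B$. This proves injectivity.
\end{proof}

\begin{lemma}
\label{leSpec}
There exist a ring $R_j$ with $A_{j+1} \subseteq R_j \subseteq D_{j+1}$, and a ring homomorphism $\theta_j:R_j \to D_j$ extending $p_j$, such that $x^{-1} \in R_j$ whenever $x \in R_j$ and $\theta_j(x) \neq 0$.
\end{lemma}

\begin{proof}
Regard $A_{j+1}$ as a subring of $D_{j+1} \times D_j$ via $a \mapsto (a,p_j(a))$. Let $S \subseteq D_{j+1} \times D_j$ be the set of all elements $uM^{-1}v$, where $u$ is a row, $v$ is a column, and $M$ is a square matrix, all with entries in $A_{j+1}$, and $M$ is invertible over $D_{j+1} \times D_j$. Then $S$ contains $A_{j+1}$, and it is a subring because
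\begin{align*}
uM^{-1}v+u'M'^{-1}v' &= \begin{pmatrix} u & u' \end{pmatrix} \begin{pmatrix} M & 0 \\ 0 & M' \end{pmatrix}^{-1} \begin{pmatrix} v \\ v' \end{pmatrix}, \\
uM^{-1}v \cdot u'M'^{-1}v' &= \begin{pmatrix} u & 0 \end{pmatrix} \begin{pmatrix} M & -vu' \\ 0 & M' \end{pmatrix}^{-1} \begin{pmatrix} 0 \\ v' \end{pmatrix}.
\end{align*}
Suppose that $(x,y)=uM^{-1}v \in S$ and $y \neq 0$. Consider the following matrix over $A_{j+1}$, factored over $D_{j+1} \times D_j$:
\[ \widetilde{M}=\begin{pmatrix} M & -v \\ u & 0 \end{pmatrix}=\begin{pmatrix} 1 & 0 \\ uM^{-1} & 1 \end{pmatrix}\begin{pmatrix} M & -v \\ 0 & uM^{-1}v \end{pmatrix}. \]
Since $y \neq 0$, it is invertible over $D_j$. By Lemma \ref{leStrebel}, it is also invertible over $D_{j+1}$, and so $x \neq 0$. The lower right entry of $\widetilde{M}^{-1}$ is $(x^{-1},y^{-1})$, whence $(x^{-1},y^{-1}) \in S$.

In particular, $(0,y) \in S$ implies that $y=0$. Thus $S$ is the graph of a ring homomorphism $\theta_j$ defined on a subring $R_j$ of $D_{j+1}$, and it has the required properties.
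\end{proof}

Let $E$ be the ring $\prod_j D_j/\bigoplus_j D_j$, and let $D \subseteq E$ be the limit of the system of additive groups $(D_j,R_j,\theta_j)_j$. We write $O_k$ and $I_k$ for the corresponding groups $L_k$ and $U_k$, so that
\[ I_k=\{x \in O_k: x_k=0\}. \]
We equip $D$ with the Polish topology given by Lemma \ref{leLimit}.

\begin{lemma}
\label{leRing}
$D$ is a division subring of $E$, with continuous multiplication and inversion. The map sending $g \in V$ to the germ of $(g_j)_j$ is a continuous injective homomorphism from $V$ to the multiplicative group of $D$. With $V$ identified with its image, $gI_k=I_k$ for all $g \in V$ and $k \in \NN$. Finally, $D/I_0$ is countable, and $1 \notin I_0$.
\end{lemma}

\begin{proof}
Since the $\theta_j$ are ring homomorphisms, each $O_k$ is a subring of $E$, and $I_k$ is a two-sided ideal of $O_k$. So $D$ is a subring. For $x,y \in D$ and all large $k$ we have $(x+I_k)(y+I_k) \subseteq xy+I_k$, so multiplication is continuous.

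Let $x \in D \setminus \{0\}$. For all large $k$ we have $x \in O_k$ and $x_k \neq 0$, and then $x_j \neq 0$ for all $j \geq k$. By Lemma \ref{leSpec}, $(x_j^{-1})_{j \geq k}$ is a $k$-thread, and its germ is the inverse of $x$. The same argument shows that inversion maps $x+I_k$ into $x^{-1}+I_k$, so it is continuous.

If $g \in V$, then $g_j \in Q_j \subseteq A_j$ and $\theta_j(g_{j+1})=p_j(g_{j+1})=g_j$. Thus we get an injective multiplicative map $V \to O_0$. It is continuous because it sends $V_k$ into $1+I_k$, and $gI_k=I_k$ because $g,g^{-1} \in O_0 \subseteq O_k$. The group $D/I_0$ is countable by Lemma \ref{leLimit}. The unique $0$-thread with germ $1$ is the constant one, so $1 \notin I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
We have seen that $G$ is an uncountable non-archimedean Polish group containing $\Gamma_0$ as a discrete subgroup, and Point i) is part of Lemma \ref{leConj}. It remains to prove Point ii).

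Regard $N_j$ as a module over $A_j \subseteq \QQ\Gamma_j$. By Point b) of Lemma \ref{leModule}, $1 \otimes e_j$ is a non-zero vector in the $D_j$-vector space $D_j \otimes_{A_j} N_j$. Choosing a linear functional that maps it to $1$, we obtain an $A_j$-linear map
\[ \ell_j: N_j \to D_j \quad \mbox{with} \quad \ell_j(e_j)=1. \]
For $g \in V$, let $c(g) \in E$ be the class of the sequence $(\ell_j(n_j(g)))_j$. By the definition of the semidirect product,
\[ n_j(gh)=n_j(g)+g_jn_j(h) \]
for $g,h \in V$. Since $g_j \in A_j$, it follows that $c(gh)=c(g)+gc(h)$.

By Lemma \ref{leRing}, $E$ is a vector space over $D$. Fix a $D$-linear map $\lambda:E \to D$ with $\lambda(1)=1$, and put $\delta=\lambda \circ c$. As $V \subseteq D$, we have
\[ \delta(gh)=\delta(g)+g\delta(h). \]
Therefore the formula
\[ g.(x+I_0)=\delta(g)+gx+I_0 \]
defines an action of $V$ on the countable set $D/I_0$. The stabilizer of the point $0+I_0$ is
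\[ H=\{g \in V: \delta(g) \in I_0\}. \]
This is a subgroup of countable index in $V$, and hence in $G$.

Fix $k \in \NN$, and let $g \in V_k$ be the element with $n_j(g)=0$ for $j<k$, and $n_j(g)=e_j$ for $j \geq k$. Then $c(g)=1$, so $\delta(g)=1 \notin I_0$, i.e. $g \notin H$. Thus $H$ contains no $V_k$, and so it is not open. Consequently, the action of $G$ on $G/H$ gives a discontinuous homomorphism $G \to \SI$.
\end{proof}

We turn to uniqueness of the topology. For a Polish group $P$, let $P \wr \SI=P^\NN \rtimes \SI$ be the group of all permutations of $\NN \times P$ of the form
\[ w(i,p)=(\sigma(i),f(i)p), \]
where $\sigma \in \SI$ and $f \in P^\NN$. It is a Polish group in the product topology on the pairs $(\sigma,f)$, and it is non-archimedean if $P$ is. The following lemma adapts the familiar description of the generic element of $\SI$.

\begin{lemma}
\label{leWreath}
If the union of the open conjugacy classes of a Polish group $P$ is dense, then $P \wr \SI$ has a comeager conjugacy class.
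\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the countable family of open conjugacy classes of $P$. Suppose that $w$ is given by $(\sigma,f)$, and that $i$ lies on a cycle of $\sigma$ of finite length $l$. Then $w^l(i,p)=(i,r_i(w)p)$, where
\[ r_i(w)=f(\sigma^{l-1}(i)) \cdots f(\sigma(i))f(i). \]
The conjugacy class $C$ of $r_i(w)$ depends only on the cycle, and we call $(l,C)$ the \emph{type} of the cycle. Consider the following conditions on $w$, for $i,m \in \NN$, $l \geq 1$ and $C \in \mathcal{C}$:
\begin{enumerate}[a)]
\item $i$ lies on a finite cycle, and $r_i(w) \in \bigcup \mathcal{C}$,
\item some number greater than $m$ lies on a cycle of type $(l,C)$.
\end{enumerate}
Each of them defines an open set. These sets are dense. Indeed, a basic open set restricts only finitely many values of $\sigma$ and $f$. To get a), we take $\sigma$ with finite support and perturb $f(i)$. To get b), we place a suitable cycle on numbers not involved in the restrictions.

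Thus, for comeager many $w$, all cycles are finite and have types $(l,C)$ with $C \in \mathcal{C}$, and each such type occurs infinitely often. Let $w,w'$ be two such elements, and fix a type-preserving bijection between their cycles. For each pair of corresponding cycles, of length $l$, pick points $i,i'$ on them and $a \in P$ with $ar_i(w)=r_{i'}(w')a$. Put
\[ u(w^s(i,p))=(w')^s(i',ap) \]
for $0 \leq s<l$ and $p \in P$. This defines $u \in P \wr \SI$ with $uw=w'u$.
\end{proof}

By Lemma \ref{leRing}, $V$ acts continuously on $D^\NN$ by left multiplication, and $D^\NN$ has a basis at $0$ consisting of $V$-invariant open subgroups. Hence
\[ P=D^\NN \rtimes V \quad \mbox{and} \quad W=P \wr \SI \]
are non-archimedean Polish groups.

\begin{theorem}
\label{thTop}
The group $W$ has a comeager conjugacy class, and it admits $2^{2^{\aleph_0}}$ distinct Polish group topologies.
\end{theorem}

\begin{proof}
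Let $(x,g) \in P$ with $g \neq 1$. Its conjugate by $(y,1)$ is $(x+(1-g)y,g)$, and $1-g$ is invertible in $D$. So the conjugacy class of $(x,g)$ is $D^\NN \times C$, where $C$ is the conjugacy class of $g$ in $V$. It is open by Lemma \ref{leConj}. As $V$ has no isolated points, such elements are dense in $P$, and Lemma \ref{leWreath} shows that $W$ has a comeager conjugacy class.

The characteristic functions of the members of an almost disjoint family of infinite subsets of $\NN$ are linearly independent over $D$. So $D^\NN$ has dimension $2^{\aleph_0}$, and it has $2^{2^{\aleph_0}}$ linear automorphisms $T$. Each of them induces the automorphism $(x,g) \mapsto (Tx,g)$ of $P$, and hence, coordinatewise, an automorphism of $W$. On the other hand, $W$ is separable, so at most $2^{\aleph_0}$ of its automorphisms are homeomorphisms. Therefore the orbit of the topology of $W$ under the group of all automorphisms has size $2^{2^{\aleph_0}}$.
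\end{proof}

Finally, we give a connected example. For a Polish space $Y$, let $L^0(Y)$ be the space of measurable maps $[0,1] \to Y$, identified up to null sets, with the topology of convergence in measure. If $Y$ is a Polish group, then $L^0(Y)$ is a contractible Polish group. It is proved in \cite[Section 2]{KLM} that if a continuous action of a Polish group $K$ on a Polish space $Y$ has a comeager orbit, then so does the action of $L^0(K)$ on $L^0(Y)$. In particular, $L^0(W)$ has a comeager conjugacy class, and $L^0(\SI)$ has ample generics.

\begin{theorem}
\label{thConn}
The contractible Polish group $L^0(W)$ has a comeager conjugacy class, has no proper subgroup of index less than $2^{\aleph_0}$, and admits a discontinuous automorphism.
\end{theorem}

\begin{proof}
We have $L^0(W)=L^0(P)^\NN \rtimes L^0(\SI)$. Let $H$ be a subgroup of index less than $2^{\aleph_0}$, and let $H_0$ be the intersection of its conjugates. The group $L^0(\SI)$ is connected, and it has the small index property by \cite{KR}. So it is contained in every conjugate of $H$, i.e. in the normal subgroup $H_0$. Identify the index set $\NN$ with $\ZZ$, and let $\sigma \in \SI \leq L^0(\SI)$ be the shift. For any $f \in L^0(P)^\ZZ$, the equations $h(i)h(i-1)^{-1}=f(i)$ can be solved recursively, and then $f=h\sigma h^{-1}\sigma^{-1} \in H_0$. Thus $H=L^0(W)$.

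To construct the automorphism, consider the ring $R=L^0(D)$. The characteristic functions $\chi_B$ of measurable sets are central in $R$. We check that $R$ is an injective $R$-module. By Baer's criterion (see \cite[\S 3]{Lam}), we need to show that every $R$-linear map $\phi$ from a left ideal $J$ to $R$ has the form $a \mapsto ab$. Since inversion in $D$ is continuous, $a \in J$ implies that $\chi_{\{a \neq 0\}} \in J$. Let $\{B_n\}$ be a maximal, necessarily countable, family of pairwise disjoint non-null sets with $\chi_{B_n} \in J$. By maximality, every $a \in J$ vanishes outside $\bigcup_n B_n$, and so does $\phi(a)=\chi_{\{a \neq 0\}}\phi(a)$. Choose $b \in R$ which agrees with $\phi(\chi_{B_n})$ on $B_n$ for every $n$. As
\[ \chi_{B_n}\phi(a)=\phi(a\chi_{B_n})=a\phi(\chi_{B_n}), \]
we get $\phi(a)=ab$, as required.

By injectivity, there is an $R$-linear map $\Lambda:R^\NN \to R$ that sends every eventually constant sequence to its eventual value. Define $T:R^\NN \to R^\NN$ by
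\[ Tx=x+(\Lambda(x),0,0,\ldots). \]
It is $R$-linear, and its inverse is $x \mapsto x-(\Lambda(x),0,0,\ldots)$. It is not continuous, because the sequences $(0,\ldots,0,1,1,\ldots)$ converge to $0$ as the number of zeros grows, while their images converge to $(1,0,0,\ldots)$.

Now write $L^0(W)=(R^\NN)^\NN \rtimes L^0(V \wr \SI)$. Let $w \in L^0(V \wr \SI)$ and $i \in \NN$. There is a countable measurable partition of $[0,1]$ such that for each piece $B$ there are $a \in R$ and $i' \in \NN$ with
\[ \chi_B (wxw^{-1})_i=ax_{i'} \]
for all $x=(x_i)_i \in (R^\NN)^\NN$. Since $T$ is $R$-linear, the map $(x_i)_i \mapsto (Tx_i)_i$ commutes with conjugation by $w$. Hence it extends, by the identity on $L^0(V \wr \SI)$, to a discontinuous automorphism of $L^0(W)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{COT} T. Cochran, K. Orr, P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) 157 (2003), 433--519.

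\bibitem{Co} P. M. Cohn, \emph{Skew fields. Theory of general division rings}, Cambridge University Press, 1995.

\bibitem{El} L. Elliott, J. Jonu\v{s}as, Z. Mesyan, J. D. Mitchell, M. Morayne, Y. P\'eresse, \emph{Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones}, arXiv:1912.07029.

\bibitem{HNN} G. Higman, B. H. Neumann, H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar, S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) 48 (1993), 204--218.

\bibitem{KLM} A. Ka\"ichouh, F. Le Ma\^itre, \emph{Connected Polish groups with ample generics}, Bull. London Math. Soc. 47 (2015), 996--1009; arXiv:1503.04298.

\bibitem{Ka} R. Kallman, \emph{Every reasonably sized matrix group is a subgroup of $S_\infty$}, Fund. Math. 164 (2000), 35--40.

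\bibitem{KR} A. Kechris, C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) 94 (2007), 302--350.

\bibitem{Lam} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{Ma} M. Malicki, \emph{An example of a non non-archimedean Polish group with ample generics}, arXiv:1503.03919.

\bibitem{MT} N. Monod, A. Thom, \emph{Lie groups are countably representable}, arXiv:2610.18464.

\bibitem{Ro} N. S. Romanovskii, \emph{Divisible rigid groups}, Algebra and Logic 47 (2008), 426--434.

\bibitem{RS} C. Rosendal, S. Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. 162 (2007), 349--371.

\bibitem{St} R. Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. 49 (1974), 302--332.

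\bibitem{Th} S. Thomas, \emph{Infinite products of finite simple groups. II}, J. Group Theory 2 (1999), 401--434.

\bibitem{We} P. Wesolek, \emph{Conjugacy class conditions in locally compact second countable groups}, Proc. Amer. Math. Soc. 144 (2016), 399--409.

\end{thebibliography}

\end{document}
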